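\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pee}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{On the fluctuations of the chromatic number\\ of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_n$ be the graph on $n$ independent random points of $\R^d$ in which points within distance $r$ are adjacent. McDiarmid and M\"uller determined $\chi(G_n)$ to first order, and asked about its distribution once $nr^d$ is of order $\ln n$ or more. We prove that
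$\Var\chi(G_n)=O(1+nr^d/\ln n)$, with exponential tails. This holds in every dimension, for every norm, for every H\"older density on a convex body, and for $nr^d$ up to a fixed power of $n$. Thus the fluctuations stay bounded throughout the logarithmic range, also where $\chi$ exceeds the clique number by a constant factor.

For the Euclidean norm in dimensions $2$, $8$ and $24$ we also find the second term in the asymptotics of $\chi(G_n)$ beyond the logarithmic range. This shows that the scale of our tail bound is optimal. In these dimensions we answer a further question of McDiarmid and M\"uller: their limit function $f_\chi(t)$ is strictly above its limit at infinity for every $t$. These results rest on a new property of the hexagonal, $E_8$ and Leech packings. There is an integrable weight function with respect to which no packing is denser than they are, at any location.
\end{abstract}

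\section{Introduction and statement of results}

We begin with notation and with the known first-order results. We then state our theorems on the fluctuations and the second-order term of the chromatic number, describe the result on sphere packings that lies behind the latter, and outline the proofs.

\subsection{Some definitions and notation}

Fix a dimension $d$ and a norm on $\R^d$, with unit ball $B$ and translational packing density $\delta$. Put
\[ w:=\frac{\vol(B)}{2^d\delta}, \]
so that $1/w$ is the largest number of points per unit volume in a set with mutual distances at least $1$. For finite $V\subseteq\R^d$, let $\chi(V)$ be the chromatic number of the graph on $V$ that joins points at distance at most $1$.

Let $X_1,X_2,\dots$ be independent, with a common density $\varrho$ whose essential supremum $\sigma$ is finite, and let $r=r(n)\to0$. The \emph{random geometric graph} $G_n$ has vertices $1,\dots,n$, and an edge $ij$ whenever $\|X_i-X_j\|\le r$. We write
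\[ \lambda:=\sigma nr^d,\qquad t:=\lambda/\ln n . \]
The abbreviation whp means `with probability tending to $1$'. The letters $c$ and $C$ denote positive constants that may change from line to line, $|x|$ is the Euclidean length of $x$, and $B(x;R)$ is an open ball.

Following McDiarmid and M\"uller~\cite{MM}, call a measurable $\varphi\ge0$ on $\R^d$ \emph{$s$-feasible} if $\sum_{x\in S}\varphi(x)\le1$ for every set $S$ whose mutual distances exceed $s$. \emph{Feasible} means $1$-feasible, and $\Fc$ is the set of feasible functions. Summing over colour classes gives $\chi(V)\ge\sum_{x\in V}\varphi(x)$ for $\varphi\in\Fc$. Define
\begin{equation}\label{eq:xi}
f_\chi(t):=\sup_{\varphi\in\Fc}\xi(\varphi,t),\qquad
\xi(\varphi,t):=\inf_{s>0}\frac1s\Big(\frac1t+\int(e^{s\varphi}-1)\Big).
\end{equation}
(Differentiating in $s$ shows that $\xi$ is the weighted integral of~\cite{MM}.) Extending work of McDiarmid~\cite{McD} and Penrose~\cite{Pen}, it is proved in~\cite{MM} that almost surely $\chi(G_n)\sim f_\chi(t)\lambda$ when $t$ has a positive finite limit, and $\chi(G_n)\sim w\lambda$ when $t\to\infty$. If $\delta<1$ there is also a constant $t_0$ beyond which $\chi(G_n)$ exceeds the clique number $\omega(G_n)$ by a constant factor.

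\subsection{Main results}

M\"uller~\cite{Mul} showed that $\chi(G_n)$ takes one of two consecutive values whp when $t\to0$. The distribution for larger $r$ is raised as a problem in~\cite[Section~8]{MM}. For constant $t$ the results of that paper locate $\chi(G_n)$ only to within $o(\ln n)$. The bottleneck matching method of Goel, Rai and Krishnamachari~\cite{GRK} does no better there: in the plane its error is $O(\sqrt\lambda(\ln n)^{3/4})$. The difficulty is that beyond $t_0$ neither the optimal colourings nor the obstructions to colouring are understood. Our main theorem needs no information about either.

\begin{theorem}\label{thm.conc}
Let the dimension and the norm be arbitrary. Suppose that $\varrho$ vanishes outside a convex body $K$ and is H\"older continuous on $K$ with exponent $\gamma\in(0,1]$. Suppose that $nr^{d+2\gamma}\le n^{-\eps}$ for some fixed $\eps>0$. Then there are numbers $k_n$ such that, for all $x\ge0$,
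\[ \Pee\big(|\chi(G_n)-k_n|\ge x(1+\sqrt t)\big)\le C(e^{-cx}+n^{-4}). \]
Consequently
\[ \Var\chi(G_n)=O\Big(1+\frac{nr^d}{\ln n}\Big). \]
\end{theorem}

In particular $\chi(G_n)-\E\chi(G_n)$ is tight whenever $nr^d=O(\ln n)$. For the uniform distribution on a cube, the theorem covers all $nr^d\le n^{2/(d+2)-\eps}$. The proof applies unchanged to the clique number and the fractional chromatic number.

We turn to the location of $\chi(G_n)$ for large $t$. For uniform points, $w\lambda$ is asymptotically the lower bound that comes from dividing $n$ by the largest possible size of a colour class. McDiarmid and M\"uller ask whether $f_\chi(t)>w$ for all finite $t$. In other words, do unusually crowded spots cost extra colours however large $t$ is? The constant $\kappa$ in the answer depends only on $d$, and is defined in~\eqref{eq:kappa} below.

\begin{theorem}\label{thm.f}
For the Euclidean norm in dimension $d\in\{2,8,24\}$ we have $\kappa>0$,
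\[ f_\chi(t)\ge w+\kappa t^{-1/2}\quad\text{for all }t>0, \]
and $f_\chi(t)=w+(\kappa+o(1))t^{-1/2}$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm.second}
Consider the Euclidean norm in dimension $d\in\{2,8,24\}$ and the uniform distribution on $[0,1]^d$. Suppose that $\ln n\ll\lambda\le n^{o(1)}$.
\begin{enumerate}
\item If $\lambda^{1-2/d}(\ln\lambda)^{6/d}\ll\ln n$, then
\[ \chi(G_n)=w\lambda+(\kappa+o(1))\sqrt{\lambda\ln n}\quad\text{whp}, \]
and for each fixed $a>1$,
\[ \Pee\big(\chi(G_n)\ge w\lambda+a\kappa\sqrt{\lambda\ln n}\,\big)=n^{1-a^2+o(1)}. \]
\item If $d\in\{8,24\}$ and $\lambda^{1-2/d}\ge\ln n$, then $\chi(G_n)=w\lambda+\lambda^{1-1/d+o(1)}$ whp.
\end{enumerate}
\end{theorem}

In the plane $w=\sqrt3/2$, and part (i) holds as long as $\ln\lambda\ll(\ln n)^{1/3}$. Since $\sqrt{\lambda\ln n}=\sqrt t\,\ln n$, the case $a=\sqrt2$ shows that the scale $1+\sqrt t$ in the tail bound of Theorem~\ref{thm.conc} cannot be replaced by one of smaller order. In dimensions $8$ and $24$ there is a new transition at $\lambda=(\ln n)^{d/(d-2)+o(1)}$. Before it, the second term is due to a few crowded spots. After it, the second term arises because most sample points lie in no sufficiently accurate copy of a piece of the optimal lattice.

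It is also asked in~\cite{MM} how local the chromatic number is. For small $t$ it is attained within a ball of radius $2r$. For large $t$ no fixed multiple of $r$ will do.

\begin{proposition}\label{prop.local}
Take the norm, dimension and distribution as in Theorem~\ref{thm.second}. For every $R$ there are $T,c>0$ such that, if $t\ge T$, then whp every subgraph of $G_n$ induced by a ball of radius $Rr$ has chromatic number at most $(1-c)\chi(G_n)$.
\end{proposition}

\subsection{Perfect weights and the constant $\kappa$}

We shall use two results of~\cite[Lemmas 5.2 and 5.3]{MM}.

\begin{lemma}[McDiarmid and M\"uller]\label{lem.MM}
For every norm the following hold.
\begin{enumerate}
\item $\sup_{\varphi\in\Fc}\int\varphi=w$.
\item For each $\eps>0$ there are a constant $c_\eps$ and finitely many $(1+\eps)$-feasible functions $\varphi_i$ of bounded support such that every finite $V$ satisfies
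\[ \chi(V)\le(1+\eps)\max_i\sup_{y}\sum_{x\in V}\varphi_i(x-y)+c_\eps . \]
\end{enumerate}
\end{lemma}

Call $\varphi\in\Fc$ a \emph{perfect weight} if $\int\varphi=w$, and set
\begin{equation}\label{eq:kappa}
\kappa:=\sqrt2\,\sup\{\|\varphi\|_2:\varphi\text{ is a perfect weight}\}.
\end{equation}
The supremum in Lemma~\ref{lem.MM}(i) is approached by functions spread over larger and larger boxes, each of which loses something at the boundary. A perfect weight certifies the optimal packing density with no such loss.

\begin{theorem}\label{thm.perfect}
For the Euclidean norm in dimension $d\in\{2,8,24\}$ there is a positive continuous perfect weight. No perfect weight has bounded support.
\end{theorem}

The value of $\delta$ in these dimensions is due to Thue and Fejes T\'oth (see~\cite{FT}), to Viazovska~\cite{Via}, and to Cohn, Kumar, Miller, Radchenko and Viazovska~\cite{CKMRV}. The last two papers use the linear programming bound of Cohn and Elkies~\cite{CE}, and stability versions of them were obtained by B\"or\"oczky, Radchenko and Ramos~\cite{BRR}. Here we need a stability estimate that is local, is linear in the deformation, and has no additive error.

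\subsection{Plan of proofs}

Sections~\ref{sec.infl} and~\ref{sec.conc} prove Theorem~\ref{thm.conc}. We cut space into cubes of side $r$ and treat each cube as one coordinate. Changing $b$ points in every cube at once changes $\chi$ by only $O(b)$. For $b$ of order $1+\sqrt t$, we show that such changes substantially increase the probability of an event, unless the event is nearly uncorrelated with one of its small translates. In that case the union with the translate is substantially more likely. The gain of a logarithmic factor from small influences goes back to Kahn, Kalai and Linial~\cite{KKL} and Talagrand~\cite{Tal}. Small translations were used for a similar purpose by Benjamini, Kalai and Schramm~\cite{BKS}.

The remaining sections are independent of these two. Section~\ref{sec.perfect} constructs perfect weights, Section~\ref{sec.f} deduces Theorem~\ref{thm.f}, and Section~\ref{sec.second} proves Theorem~\ref{thm.second} and Proposition~\ref{prop.local}.

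\section{Influences -- basic results}\label{sec.infl}

Let $\Phi$ be the standard normal distribution function and let $U:=\Phi'\circ\Phi^{-1}$ on $[0,1]$. The function $U$ is concave, is symmetric about $\frac12$, and vanishes at $0$ and $1$. It satisfies $UU''=-1$ and $U(p)\le p\sqrt{2\ln(1/p)}$. On a finite product of probability spaces, $\E_i$ and $\Var_i$ denote the mean and variance in coordinate $i$ alone.

The first lemma is the form, due to Bobkov and G\"otze~\cite{BG}, of Bobkov's isoperimetric inequality. We include the short proof.

\begin{lemma}\label{lem.BG}
Every measurable $f$ with values in $[0,1]$ satisfies
\[ U(\E f)\le\E\Big(U(f)^2+2\sum_i\Var_if\Big)^{1/2}. \]
\end{lemma}

\begin{proof}
Take one coordinate first, and let $p=\E f\in(0,1)$. For $z$ between $p$ and $y$, concavity gives $U(z)\ge U(p)(y-z)/(y-p)$. Hence
\[ U(p)+U'(p)(y-p)-U(y)=\int_p^y\frac{y-z}{U(z)}\,dz\le\frac{(y-p)^2}{U(p)}. \]
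Put $y=f$ and take expectations. We get $U(p)-\E U(f)\le\Var f/U(p)$, so $U(p)^2\le(\E U(f))^2+2\Var f$, and Jensen's inequality gives the claim.

With $N$ coordinates, apply the induction hypothesis to $\E_Nf$. Bound $U(\E_Nf)$ by the case just proved, and $(\Var_i\E_Nf)^{1/2}$ by $\E_N(\Var_if)^{1/2}$. The result follows because the Euclidean length of an expectation is at most the expected length.
\end{proof}

Put $\bar\lambda:=\max(\lambda,\ln n)$ and $b:=\lceil(\bar\lambda/\ln n)^{1/2}\rceil$, so that $b$ has order $1+\sqrt t$. Let $\Omega_0$ be the space of finite subsets of $[0,1)^d\times[0,\bar\lambda]$, with the law of a Poisson process of intensity $1$. A \emph{step} deletes at most one point and adds at most one point. For $A\subseteq\Omega_0$, let $A^{(j)}$ be the set of configurations within $j$ steps of $A$. All sets that arise below are analytic, and so are measurable for the completed measures.

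\begin{lemma}\label{lem.cell}
If $p=\Pee(A)$ and $p^+=\Pee(A^{(2b)})$, then
\[ \max\{U(p),U(p^+)\}\le C\sqrt{\ln n}\,(p^+-p+n^{-10}). \]
\end{lemma}

\begin{proof}
Cut $[0,1)^d\times[0,\bar\lambda]$ into $N$ slabs of equal volume, regard them as coordinates, and let $f$ be the indicator of $A^{(1)}$. A slab is nonempty with probability at most $\bar\lambda/N$, so $\Var_if\le\bar\lambda/N$ everywhere. At a configuration outside $A^{(2)}\setminus A$, no single step changes $f$. If such a configuration has at most one point in each slab, then $\Var_if\le(\bar\lambda/N)^2$ there. Lemma~\ref{lem.BG}, with $N\to\infty$, now gives
\[ U(\Pee(A^{(1)}))\le(2\bar\lambda)^{1/2}\,\Pee(A^{(2)}\setminus A). \]
Apply this to $A,A^{(2)},\dots,A^{(2b-2)}$ and average. We find $p^*\in[p,p^+]$ with $U(p^*)\le\sqrt{2\ln n}\,(p^+-p)$. By concavity and symmetry, $U(y)\le U(p^*)+U(|y-p^*|)$ for all $y$. It remains to note that $U(s)\le C\sqrt{\ln n}\,(s+n^{-10})$ for all $s\in[0,1]$.
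\end{proof}

For an event $A$ in a finite product space, define
\[ I_i(A):=\E\,U(\E_i1_A),\qquad I(A):=\sum_iI_i(A). \]
For monotone events in Gaussian space these are the geometric influences of Keller, Mossel and Sen~\cite{KMS}. The next proof combines the rearrangement technique of~\cite{BKKKL,Kel} with the semigroup argument of Cordero-Erausquin and Ledoux~\cite{CL}.

\begin{lemma}\label{lem.cov}
Let $0<\tau\le\frac12$. If $\min\{I_i(A),I_i(A')\}\le\tau$ for every $i$, then
\[ \Cov(1_A,1_{A'})\le C\,\frac{I(A)+I(A')}{\sqrt{\ln(1/\tau)}}, \]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Replace the $i$th factor by the Gaussian line. Replace each fibre of $A$ and of $A'$ in direction $i$ by the left half-line of the same measure. This preserves $\Pee(A)$, $\Pee(A')$ and the $i$th influences, and does not decrease $\Pee(A\cap A')$.

We check that it does not increase $I_j$ for $j\ne i$. Fix all coordinates but $i$ and $j$. Let $v(x_i)$ and $v^*(x_i)$ be the measures of the fibres in direction $j$, before and after the change. For a set $Y$ of measure $q$ in the old $i$th factor,
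\[ \int_Yv\le\E_j\min\{q,\E_i1_A\}=\int_{\{\Phi(x_i)<q\}}v^*. \]
Taking $Y=\{v>a\}$ gives $\E(v-a)_+\le\E(v^*-a)_+$ for all $a$. As $\E v=\E v^*$ and $U$ is concave, it follows that $\E U(v^*)\le\E U(v)$.

The operation retains monotonicity in the coordinates already treated. So we may assume that $A$ and $A'$ are decreasing subsets of Gaussian space. Let $P_s$ be the Ornstein--Uhlenbeck semigroup, and let $f_s=P_s1_A$ and $f'_s=P_s1_{A'}$. Then
\[ \Cov(1_A,1_{A'})=2\int_0^\infty\sum_i\E[\partial_if_s\,\partial_if'_s]\,ds . \]
Monotonicity and integration by parts give $\|\partial_if_s\|_1=|\E x_if_s|=e^{-s}I_i(A)$. Mehler's formula gives $\|\partial_if_{s/2}\|_\infty\le s^{-1/2}$ and $\partial_if_s=e^{-s/2}P_{s/2}\partial_if_{s/2}$. Nelson's hypercontractive inequality states that $\|P_{s/2}h\|_2\le\|h\|_{1+e^{-s}}$. With $\theta=\tanh(s/2)$, these facts yield
\[ \|\partial_if_s\|_2^2\le e^{-s}(1+s^{-1/2})\,I_i(A)^{1+\theta}. \]
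The same holds for $A'$, and $I_i(A)I_i(A')\le\tau$. By the Cauchy--Schwarz inequality, the covariance is at most
\[ (I(A)+I(A'))\int_0^\infty e^{-s}(1+s^{-1/2})\,\tau^{\theta/2}\,ds . \]
Since $\theta\ge\min(s,1)/3$, the integral is $O((\ln(1/\tau))^{-1/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm.conc}}\label{sec.conc}

\subsection{Enlarging and translating an event}

Identify $\Omega_0^{\Z^d}$ with a Poisson process of intensity $1$ on $\R^d\times[0,\bar\lambda]$. For an event $A$, let $A^+$ be the set of configurations that can be moved into $A$ by at most $2b$ steps in each coordinate. Let $\tau_z$ denote translation by $z\in\Z^d$.

\begin{proposition}\label{prop.grow}
Fix $\alpha>0$. Let $A$ be a Borel event of probability $p$ that depends on $O(n^6)$ coordinates. If $n$ is large, there is $z\in\Z^d$ with $|z|\le n^\alpha$ such that
\[ \Pee(A^+\cup\tau_zA^+)\ge p+cp(1-p)-Cn^{-4}. \]
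\end{proposition}

\begin{proof}
Let $\Delta=\Pee(A^+)-p$. For a subset $T$ of the relevant coordinates, define $A_T$ like $A^+$, but with steps allowed only in $T$. Let $T$ contain each coordinate independently with probability $s$. As $s$ goes from $0$ to $1$, the mean of $\Pee(A_T)$ rises by $\Delta$, and its derivative is the mean of $\sum_i(\Pee(A_{T\cup\{i\}})-\Pee(A_{T\setminus\{i\}}))$. So we can fix a set $T$ for which this sum is at most $\Delta$.

Each fibre of $A_{T\cup\{i\}}$ in direction $i$ is the $2b$-step enlargement of the corresponding fibre of $A_{T\setminus\{i\}}$, and one of these two events is $A_T$. Applying Lemma~\ref{lem.cell} to every fibre and summing over $i$ gives
\begin{equation}\label{eq:I}
I(A_T)\le C\sqrt{\ln n}\,(\Delta+n^{-4}).
\end{equation}
Let $H=\{i:I_i(A_T)>n^{-\alpha/3}\}$. By~\eqref{eq:I} we have $|H|^2<n^\alpha$, so there is $z\in\Z^d\setminus(H-H)$ with $|z|\le n^\alpha$. The sets $H$ and $H+z$ are disjoint. By Lemma~\ref{lem.cov} and~\eqref{eq:I}, the indicators of $A_T$ and $\tau_zA_T$ have covariance at most $C(\Delta+n^{-4})$. As $\Pee(A_T)\ge p$, we obtain
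\[ p^*:=\Pee(A^+\cup\tau_zA^+)\ge\Pee(A_T\cup\tau_zA_T)\ge p+p(1-p)-C(\Delta+n^{-4}). \]
Now use $\Delta\le p^*-p$ and rearrange.
\end{proof}

\subsection{Completing the proof}

If $r^d\le n^{-6}$, then $G_n$ has no edges with probability $1-O(n^{-4})$. So we may assume that $r^{-1}K$ meets $O(n^6)$ unit cubes of the integer grid. We may also assume that $0$ is an interior point of $K$. Let $\alpha=\min(\eps,1/3)/5$. The hypothesis on $r$ gives $\sqrt\lambda\,r^\gamma=O(n^{-\eps/2})$, and also $r\le n^{-1/(d+2)}$, whence $r^{d/2}\le n^{-1/6}$. Therefore
\begin{equation}\label{eq:small}
\lambda(rn^\alpha)^\gamma=o(bn^{-\alpha}),\qquad \lambda n^{-1/2}\ln n=o(bn^{-\alpha}).
\end{equation}
These estimates survive a decrease of $\alpha$, so we may assume as well that $rn^\alpha\to0$.

We make two observations. First, if $W$ has at most $j$ points in each unit cube, then greedy colouring gives
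\begin{equation}\label{eq:lip}
\chi(V\cup W)\le\chi(V)+\chi(W)\le\chi(V)+Cj .
\end{equation}
Second, call a Poisson process on $r^{-1}K$ \emph{thin} if its intensity is at most $bn^{-\alpha}$. For $j=\lceil10/\alpha\rceil b$, a given unit cube contains $j$ points of a thin process with probability at most $(ebn^{-\alpha}/j)^j\le n^{-10}$. So, with probability $1-O(n^{-4})$, adding a thin process raises $\chi$ by at most $Cb$.

Let $\mu(x)=nr^d\varrho(rx)\le\bar\lambda$. Given a configuration in $\Omega_0^{\Z^d}$, let $\mathcal P_z$ consist of the first coordinates of its points $(x,y)$ with $y<\mu(x-z)$. Then $\mathcal P_0$ is a Poisson process of intensity $\mu$. Put $p(k)=\Pee(\chi(\mathcal P_0)\ge k)$, and apply Proposition~\ref{prop.grow} to $A=\{\chi(\mathcal P_0)\ge k\}$. By~\eqref{eq:lip} we have $\chi(\mathcal P_0)\ge k-Cb$ on $A^+$, and $\chi(\mathcal P_z)\ge k-Cb$ on $\tau_zA^+$. Hence
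\[ \Pee(\chi(\mathcal P_0\cup\mathcal P_z)\ge k-Cb)\ge p(k)+cp(k)(1-p(k))-Cn^{-4}. \]

The union $\mathcal P_0\cup\mathcal P_z$ is a Poisson process of intensity $\max\{\mu(x),\mu(x-z)\}$. By convexity it lies in $(1+\theta)r^{-1}K$ for some $\theta=O(rn^\alpha)$. Shrink it by the factor $1+\theta$; this destroys no edge. The result is a Poisson process on $r^{-1}K$, and by H\"older continuity its intensity is at most $\mu+C\lambda\theta^\gamma$. By~\eqref{eq:small}, it can be coupled to lie in the union of a copy of $\mathcal P_0$ and a thin process. We conclude that, for every $k$,
\begin{equation}\label{eq:rec}
p(k-Cb)\ge p(k)+cp(k)(1-p(k))-Cn^{-4}.
\end{equation}

Let $k_n$ be a median of $\chi(\mathcal P_0)$. From~\eqref{eq:rec} we get
\begin{align*}
(1+c/2)\,p(k)&\le p(k-Cb)+Cn^{-4}&&\text{for }k>k_n,\\
1-p(k-Cb)&\le(1-c/2)(1-p(k))+Cn^{-4}&&\text{for }k\le k_n.
\end{align*}
Iterating gives the required tail bound for $\chi(\mathcal P_0)$.

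In the usual coupling, with probability $1-O(n^{-4})$, both $\mathcal P_0$ and $\{X_1/r,\dots,X_n/r\}$ lie between two nested Poisson processes of intensities $(1\pm n^{-1/2}\ln n)\mu$. Their difference is thin by~\eqref{eq:small}. This transfers the tail bound to $\chi(G_n)$. Since $\chi(G_n)\le n$, we may take $k_n\le n$, and the variance bound follows by integration. \qed

\section{Proof of Theorem~\ref{thm.perfect} on perfect weights}\label{sec.perfect}

From now on the norm is Euclidean and $d\in\{2,8,24\}$. Let $\Lambda$ be the hexagonal, $E_8$ or Leech lattice, scaled to have minimal distance $1$. It has covolume $w$, it is generated by its minimal vectors, and its covering radius is at most $1/\sqrt2$ (see~\cite{CS}). A \emph{packing} is a set with mutual distances at least $1$. A \emph{crystal} is an isometric image of $\Lambda$.

The idea is as follows. Each defect of a packing wastes some volume. A defect may also shift points towards larger weights, but if the weight varies slowly then the gain is smaller than the waste. To make this exact, every error term has to vanish on crystals.

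\subsection{Preliminaries}

Two sets are \emph{$\eta$-close} on a ball if each point of either set in that ball is within distance $\eta$ of the other set. For a packing $S$, let $e_R(z)$ be the least $\eta$ such that $S$ is $\eta$-close to some crystal on $B(z;R)$, or $1$ if that is smaller. Write $e=e_{10}$. Let $\Gamma=d^{-1/2}\Z^d$, so that every point is within $\frac12$ of $\Gamma$.

For a large number $L$, to be chosen last, put
\[ \psi(x):=(1+|x|^2/L^2)^{-d},\qquad \mathcal E(S):=\sum_{z\in\Gamma}\psi(z)e(z). \]
Until $L$ is chosen, no constant depends on $L$ or on $S$. We have
\begin{equation}\label{eq:psi}
|\nabla\psi|\le(d/L)\psi,\qquad\psi(x+y)\le C(1+|y|)^{2d}\psi(x).
\end{equation}
In particular $\psi*g=(1+O(1/L))\psi$ for each fixed Schwartz function $g$ with $\int g=1$. Our goal is the following.

\begin{proposition}\label{prop.stab}
There is a real radial Schwartz function $g$ with $\int g=1$ such that, if $L$ is large enough, every packing $S$ satisfies
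\[ w\sum_{x\in S}(\psi*g)(x)\le\int\psi-c\,\mathcal E(S). \]
\end{proposition}

\begin{lemma}\label{lem.patch}
There is a constant $C_0$ with the following property. Given a packing $S$ and a point $z$, put $\eta_\ell=C_0\ell^2\max\{e(z'):z'\in\Gamma,\ |z'-z|\le\ell+1\}$. There is a single crystal to which $S$ is $\eta_\ell$-close on $B(z;\ell)$ for every $\ell\ge1$ with $\eta_\ell<\frac1{10}$. In particular $e_\ell(z)\le10\eta_\ell$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}
Suppose that two crystals are $\eta$-close on $B(y;5)$, with $\eta$ small. Take a point of the first within distance $1$ of $y$, together with its nearest neighbours, and match them to the second. The distances in a crystal form a discrete set, so this matching preserves distances exactly. It therefore extends to an isometry, which maps the first crystal onto the second and moves each $x\in\R^d$ by $O(\eta(1+|x-y|))$.

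Now let $z_0\in\Gamma$ be nearest to $z$, and take the crystal that attains $e(z_0)$. Given $x\in B(z;\ell)$, choose $z_1,\dots,z_k\in\Gamma$ within $\ell+1$ of $z$, with $k\le\ell+1$, $|z_{i+1}-z_i|\le2$ and $|z_k-x|\le\frac12$. The crystals that attain $e(z_i)$ and $e(z_{i+1})$ are $(e(z_i)+e(z_{i+1}))$-close on $B(z_i;5)$. Composing the resulting isometries moves points near $x$ by $O(\ell^2\max_ie(z_i))$, as required.
\end{proof}

For $x\in S$, let $V_x$ be the set of $y$ with $|y|\le1$ such that $x$ is a nearest point of $S$ to $x+y$. This is a truncated Voronoi cell, moved to the origin.

\begin{lemma}\label{lem.obs}
Let $G(y,V)$ be a scalar or vector valued function such that, for every $N$ and whenever $|y-y'|\le1$,
\begin{align*}
|G(y,V)|&\le C_N(1+|y|)^{-N},\\
|G(y,V)-G(y',V')|&\le C_N(1+|y|)^{-N}\big(|y-y'|+\vol(V\triangle V')\big).
\end{align*}
Let $h(z)=\sum_{x\in S}G(z-x,V_x)-h_0$, where $h_0$ is a constant. If $h$ vanishes identically whenever $S$ is a crystal, then $\int\psi|h|\le C\mathcal E(S)$ for every packing $S$.
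\end{lemma}

\begin{proof}
Fix $z$, and compare $S$ with the crystal given by Lemma~\ref{lem.patch}. Let $x'$ be a point of the crystal with $\ell-1\le|x'-z|<\ell$. If $\eta_{\ell+4}<\frac1{10}$, pair $x'$ with the nearest $x\in S$. The two cells are cut out by boundedly many half-spaces, which differ by $O(\eta_{\ell+4})$. So the two terms differ by $O(\ell^{-N}\eta_{\ell+4})$. If a point of either set at this distance from $z$ remains unpaired, then $\eta_{\ell+5}\ge\frac1{10}$, so its term is $O(\ell^{-N}\eta_{\ell+5})$. For large $N$ we obtain
\[ |h(z)|\le C\sum_{\ell\ge1}\ell^{d-N}\eta_{\ell+5}\le C\sum_{z'\in\Gamma}(1+|z-z'|)^{-4d}e(z'). \]
Multiply by $\psi(z)$, integrate, and use~\eqref{eq:psi}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.stab} in the plane}

We first make the classical bound $\vol(V_x)\ge w=\sqrt3/2$ quantitative. Consider the disc of radius $1/\sqrt3$ about $x\in S$. A neighbour at distance $s<2/\sqrt3$ has a bisector that cuts from this disc a cap of half-angle $\alpha=\arccos(s\sqrt3/2)\le\pi/6$. No open disc of radius $1/\sqrt3$ contains three points of $S$, so the caps have disjoint interiors. Thus $\sum\alpha_i\le\pi$ and
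\[ \vol(V_x)\ge\tfrac13\Big(\pi-\sum\alpha_i\Big)+\tfrac16\sum\sin2\alpha_i . \]
On $[0,\pi/6]$ we have $\sin2\alpha\ge\frac{3\sqrt3}{\pi}\alpha+c\alpha(\frac\pi6-\alpha)$. Since $\frac13>\frac{\sqrt3}{2\pi}$, this gives
\[ \vol(V_x)-w\ge c\Big(\pi-\sum\alpha_i\Big)+c\sum\alpha_i\Big(\frac\pi6-\alpha_i\Big)\ge0 . \]
There are boundedly many caps. So if the left side is at most $\eta$, with $\eta$ small, then six of the angles are $\pi/6-O(\eta)$. In that case $x$ has six neighbours within $O(\eta)$ of the vertices of a regular hexagon of circumradius $1$ centred at $x$.

Let $Y$ be the part of the plane outside all the cells $x+V_x$. We claim that
\begin{equation}\label{eq:planar}
e(z)\le C\Big(\vol(Y\cap B(z;1))+\sum_{x\in S\cap B(z;30)}(\vol(V_x)-w)\Big).
\end{equation}
Call the bracket $\eta$; we may assume it is small. Then $S$ has a point within distance $2$ of $z$. Starting there and passing from hexagon to hexagon, we find a crystal all of whose points in $B(z;12)$ are within $O(\eta)$ of $S$. The covering radius is less than $1$, so $S$ has no other points in $B(z;10)$. This proves~\eqref{eq:planar}.

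Choose $g$ real and radial, with $\int g=1$ and with $\hat g$ supported in a disc that contains no nonzero vector of the dual lattice $\Lambda^*$. Put $\phi=\psi*g$. Integrating over the cells, and writing $\phi(x+y)-\phi(x)=\int_0^1y\cdot\nabla\phi(x+sy)\,ds$, we get
\[ \int\psi=\int\phi=\int_Y\phi+\sum_{x\in S}\vol(V_x)\phi(x)+\int\nabla\psi\cdot h, \]
where
\[ h(z)=\sum_{x\in S}\int_{V_x}\int_0^1y\,g(z-x-sy)\,ds\,dy . \]
For a crystal, $h$ is periodic. Its mean is zero because the hexagonal cell is centrally symmetric, and its other Fourier coefficients vanish by the choice of $g$. So Lemma~\ref{lem.obs} applies, and $|\int\nabla\psi\cdot h|\le C\mathcal E(S)/L$. By~\eqref{eq:planar} and~\eqref{eq:psi},
\[ \int_Y\phi+\sum_{x\in S}(\vol(V_x)-w)\phi(x)\ge c\,\mathcal E(S). \]
The proposition follows for large $L$. \qed

\subsection{Proof of Proposition~\ref{prop.stab} in dimensions 8 and 24}

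Let $r_0=\sqrt2$ if $d=8$ and $r_0=2$ if $d=24$, so that $r_0\Lambda$ is even and unimodular. The papers~\cite{Via,CKMRV} construct a real radial Schwartz function $F_0$ with the following properties.
\begin{itemize}
\item $F_0(0)=\hat F_0(0)=1$ and $\hat F_0\ge0$.
\item For $|x|\ge r_0$ we have $F_0(x)\le0$, with equality exactly when $|x|^2\in2\Z$.
\item $\hat F_0$ is a real-analytic function of $|x|$. For $|x|>2$ it equals $\sin^2(\pi|x|^2/2)\,\Theta(|x|^2)$, where $\Theta>0$ is the Laplace transform of a nonnegative function.
\end{itemize}

We draw two consequences. Poisson summation gives
$\sum_{x\in r_0\Lambda}F_0(sx)=s^{-d}\sum_{x\in r_0\Lambda}\hat F_0(x/s)$.
Taking $s=1$ shows that $\hat F_0$ vanishes on $r_0\Lambda\setminus\{0\}$. Differentiate at $s=1$. Zeros that are local extrema contribute nothing, so the radial derivative of $F_0$ at $r_0$ is strictly negative.

Secondly, $\hat F_0$ has a real radial Schwartz square root. A nonnegative analytic function of one variable has an analytic square root, which may change sign, and this root is smooth at the origin of $\R^d$ because $\hat F_0(0)>0$. For $|x|>2$ it equals $\pm\sin(\pi|x|^2/2)\,\Theta(|x|^2)^{1/2}$. The function $\Theta$ decreases and agrees with $\hat F_0$ when $|x|^2$ is odd, so it decays faster than any power. Finally $|\Theta^{(j)}(s)|/\Theta(s)$ is the $j$th moment of an exponentially tilted measure on $(0,\infty)$, and so is non-increasing in $s$. Hence all derivatives of the root decay rapidly.

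Let $F(x)=r_0^dF_0(r_0x)$. Then $F(0)=1/w$ and $F=g*g$, where $g$ is a real radial Schwartz function, $\int g=1$, and $\hat g$ vanishes on $\Lambda^*\setminus\{0\}$. For a packing $S$ define
\[ h(z):=\sum_{x\in S}g(z-x)-\frac1w,\qquad A(x):=-\sum_{y\in S\setminus\{x\}}F(x-y)\ge0\quad(x\in S). \]
For crystals $h\equiv0$, so Lemma~\ref{lem.obs} applies to $h$. For $x\in S$ we have $(g*h)(x)=-A(x)$. Also, by~\eqref{eq:psi},
\[ \sum_{x\in S}\psi(x)g(z-x)=\psi(z)\big(h(z)+1/w\big)+O(\psi(z)/L). \]
Multiply by $h(z)$ and integrate. This gives
\begin{equation}\label{eq:id}
\frac1w\int\psi h=-\sum_{x\in S}\psi(x)A(x)-\int\psi h^2+O(\mathcal E(S)/L).
\end{equation}
Since $\int\psi h=\sum_{x\in S}(\psi*g)(x)-w^{-1}\int\psi$, it remains to prove that
\begin{equation}\label{eq:coer}
\mathcal E(S)\le C\Big(\sum_{x\in S}\psi(x)A(x)+\int\psi h^2\Big).
\end{equation}
Write $D_R(z)=\sum_{x\in S\cap B(z;R)}A(x)+\int_{B(z;R)}h^2$. We need a qualitative lemma and a linear one.

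\begin{lemma}\label{lem.qual}
For all $R_1,\eta>0$ there are $R_2,\eta'>0$ such that $D_{R_2}(z)<\eta'$ implies $e_{R_1}(z)<\eta$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that a packing with $h\equiv0$ and $A\equiv0$ is a crystal. We follow the uniqueness argument of~\cite{CE}. As $h\equiv0$, the packing has $1/w$ points per unit volume. Translate it to contain $0$. As $A\equiv0$, all squared distances in $r_0S$ are even integers, so $r_0S$ generates an even integral lattice $M$ of full rank. Its covolume is at least $1$ by integrality, and at most $1$ by the density of $S$. So $M$ is unimodular and $r_0S$ has relative density $1$ in $M$. Every vector of $M$ is therefore a difference of two points of $r_0S$, and $M$ has minimal length at least $r_0$. These properties characterise $E_8$ and the Leech lattice~\cite{CS}.

Finally, $\sum_{y\in S}F(x-y)=1/w$ for all $x$, because $g*h\equiv0$. For $x\in r_0^{-1}M\setminus S$ every term would vanish. Hence $r_0S=M$.
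\end{proof}

An \emph{infinitesimal motion} is an affine map whose linear part is skew-symmetric.

\begin{lemma}\label{lem.rigid}
There is $R_1\ge20$ such that every $q:\Lambda\to\R^d$ differs on $\Lambda\cap B(0;15)$ from some infinitesimal motion by at most
\[ C\max|\langle x-y,q(x)-q(y)\rangle|, \]
where the maximum is over $x,y\in\Lambda\cap B(0;R_1-2)$ with $|x-y|=1$.
\end{lemma}

\begin{proof}
Call the quantities $\langle x-y,q(x)-q(y)\rangle$ with $|x-y|=1$ the \emph{strains}. It suffices to show that $q$ is an infinitesimal motion if all strains vanish. Indeed, by linear algebra, every finitely supported linear functional of $q$ that vanishes on infinitesimal motions is then a finite linear combination of strains. We apply this to the coordinates of $q|_{\Lambda\cap B(0;15)}$ minus its projection onto the infinitesimal motions.

We use two standard facts~\cite[Chapter~14]{CS}. Given a minimal vector $v_1$, the $56$ or $4600$ minimal vectors $v_2$ at angle $\pi/3$ to it span $\R^d$. Given such a pair, the $27$ or $891$ minimal vectors $v_3$ at angle $\pi/3$ to both span $\R^d$ together with $v_1,v_2$. (In each case their projections form a spherical $2$-design.)

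Suppose that all strains vanish. Each triple $v_1,v_2,v_3$ generates a face-centred cubic lattice, whose shortest edges are those of a tiling by regular tetrahedra and octahedra. Both solids are infinitesimally rigid, and adjacent ones share a triangle. So on each coset of this lattice, the projection of $q$ to the span of the triple is an infinitesimal motion. Hence $\langle v_2,q(x+v_1)-q(x)\rangle$ is invariant under translation of $x$ by $v_1,v_2,v_3$. Varying $v_3$, then $v_2$, then $v_1$, we see that all increments of $q$ are periodic under a sublattice of finite index. Thus $q(x)=Mx+q'(x)$ with $M$ linear and $q'$ periodic.

Averaging the strains gives $\langle v,Mv\rangle=0$ for all minimal $v$. Applied to $v_1$, $v_2$ and $v_1-v_2$, this shows that $(M+M^T)v_1$ is orthogonal to every $v_2$. So $M$ is skew-symmetric, and $q'$ has zero strains too. Consider the Fourier coefficient of $q'$ at a nontrivial character $\zeta$ of $\Lambda$. It is orthogonal to each minimal $v$ with $\zeta(v)\ne1$. Choose $v_1$ with $\zeta(v_1)\ne1$. For each $v_2$, at least one of $\zeta(v_2)$ and $\zeta(v_1-v_2)$ differs from $1$, so the coefficient is orthogonal to $v_2$. It is therefore zero, and $q'$ is constant.
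\end{proof}

We now prove~\eqref{eq:coer}. Take $R_1$ from Lemma~\ref{lem.rigid}, and suppose that $s=e_{R_1}(z)$ is small. Near $z$, write the points of $S$ as $x+q(x)$, where $x$ runs over a crystal and $|q|\le s$. The strain of an edge is its increase in length, up to an error $O(s^2)$. This increase is nonnegative. It is also $O(D_{R_1}(z))$, because the zero of $F$ at radius $1$ is simple. Apply Lemma~\ref{lem.rigid} around a point of the crystal nearest to $z$. The infinitesimal motion $q_0$ that it provides has size $O(s)$, so $x\mapsto x+q_0(x)$ is within $O(s^2)$ of an isometry on the ball concerned. Hence
\[ e(z)\le C\big(D_{R_1}(z)+e_{R_1}(z)^2\big). \]
Together with Lemma~\ref{lem.qual}, this shows that for each small $\eta$ there are $R_2$ and $C_\eta$ such that, for all $z$,
\[ e(z)\le C_\eta D_{R_2}(z)+C\eta\,e_{R_1}(z). \]
Multiply by $\psi(z)$ and sum over $z\in\Gamma$. By Lemma~\ref{lem.patch} and~\eqref{eq:psi}, the last term contributes at most $C\eta\,\mathcal E(S)$, with $C$ independent of $\eta$. For small $\eta$ it can be moved to the left side. This proves~\eqref{eq:coer}, and with~\eqref{eq:id} it proves the proposition. \qed

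\subsection{Completing the proof of Theorem~\ref{thm.perfect}}

Fix a large $L$, and put $\varphi_*:=w(\psi*g)/\int\psi$. This function is positive and continuous, has integral $w$, and is $O(|x|^{-2d})$. By Proposition~\ref{prop.stab} it is a perfect weight. Lemma~\ref{lem.patch} gives $\sum_{x\in S}\psi(x)e_R(x)\le C_R\mathcal E(S)$, so we even have, for every $R\geq 1$ and every packing $S$,
\begin{equation}\label{eq:strong}
\sum_{x\in S}\varphi_*(x)\big(1+c_Re_R(x)\big)\le1,
\end{equation}
where $c_R>0$.

For the second assertion we use an argument familiar from the Steinhaus tiling problem (see~\cite{KW}). Let $\varphi$ be a perfect weight and let $s>1$. The periodisation of $\varphi$ over any rotation of $s\Lambda$ is at most $1$ and has mean $s^{-d}$. So its other Fourier coefficients have modulus at most $1-s^{-d}$. Letting $s\downarrow1$ shows that $\hat\varphi$ vanishes on every sphere about $0$ through a nonzero vector of $\Lambda^*$. There are $\Omega(T^2/\ln T)$ such spheres of radius at most $T$; in the plane, this is because $x^2+xy+y^2$ represents all primes congruent to $1$ modulo $3$. If $\varphi$ had bounded support, then $\hat\varphi$ restricted to a line through $0$ would be a nonzero entire function of exponential type. By Jensen's formula it would have only $O(T)$ zeros in $[-T,T]$, a contradiction. \qed

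\section{Proof of Theorem~\ref{thm.f}}\label{sec.f}

We start with two remarks on feasible functions. Splitting the unit cubes $Q$ of the integer grid into $4^d$ widely spaced classes shows that
\begin{equation}\label{eq:amalg}
\sum_Q\sup_Q\varphi\le4^d\quad\text{for every $2$-feasible }\varphi .
\end{equation}
Also, every sequence in $\Fc$ has a subsequence with $\limsup\varphi_j\le\varphi^*$ pointwise for some $\varphi^*\in\Fc$. To see this, let the closures of the regions under the graphs converge locally in the Hausdorff sense. The limit is the region under an upper semicontinuous function $\varphi^*$, which is feasible because the condition $|x-y|>1$ is open.

For $M>0$ define
\[ \kappa_M:=\sup_{\varphi\in\Fc}\Big(\sqrt2\,\|\varphi\|_2-M\Big(w-\int\varphi\Big)\Big). \]
The following proof is a concentration-compactness argument, similar to that of~\cite[Lemma~6.7]{MM}.

\begin{lemma}\label{lem.kappa}
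We have $\kappa_M\downarrow\kappa$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa_\infty=\lim\kappa_M$. Then $\kappa_\infty\ge\kappa$, and $\kappa>0$ by Theorem~\ref{thm.perfect}. Call a sequence in $\Fc$ \emph{efficient} if its integrals tend to $w$. Every efficient sequence has $\limsup\sqrt2\|\varphi_j\|_2\le\kappa_\infty$. Since $\|\varphi\|_2^2\le w$ on $\Fc$, there is an efficient sequence with $\sqrt2\|\varphi_j\|_2\to\kappa_\infty$.

By~\eqref{eq:amalg} we have $\|\varphi_j\|_2^2\le4^d\max_Q\int_Q\varphi_j$. So after translating and passing to a subsequence, we may assume that
\[ \lim_{R\to\infty}\lim_{j\to\infty}\int_{B(0;R)}\varphi_j=\alpha w\quad\text{with }0<\alpha\le1, \]
where $R$ runs over the integers. Choose $R_j\to\infty$ so slowly that the integrals over $B(0;R_j)$ and $B(0;R_j+2)$ both tend to $\alpha w$. Let $\varphi_j'$ and $\varphi_j''$ be the restrictions of $\varphi_j$ to the first ball and to the complement of the second. Let $\alpha_j'$ and $\alpha_j''$ be the suprema of their sums over sets with mutual distances greater than $1$.

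Then $\alpha'_j+\alpha''_j\le1$, while $\int\varphi'_j\le\alpha'_jw$ and $\int\varphi''_j\le\alpha''_jw$. Hence $\alpha_j'\to\alpha$ and $\alpha_j''\to1-\alpha$. If $\alpha<1$, both $\varphi_j'/\alpha_j'$ and $\varphi''_j/\alpha''_j$ are efficient, which gives the contradiction $\kappa_\infty^2\le(\alpha^2+(1-\alpha)^2)\kappa_\infty^2$.

So $\alpha=1$, and no mass escapes to infinity. Take $\varphi^*$ as above. Fatou's lemma, applied to $1-\varphi_j$ and $1-\varphi_j^2$ on large balls, shows that $\int\varphi^*\ge w$ and $\sqrt2\|\varphi^*\|_2\ge\kappa_\infty$. Thus $\varphi^*$ is a perfect weight and $\kappa\ge\kappa_\infty$.
\end{proof}

For $y\in[0,1]$ and $s>0$, the quantity $e^{sy}-1-sy$ is at least $s^2y^2/2$. When $s<3$ it is at most $s^2y^2/(2-2s/3)$. Substituting these bounds in~\eqref{eq:xi} and optimising over $s$ gives
\[ 0\le\xi(\varphi,t)-\int\varphi-\sqrt{2/t}\,\|\varphi\|_2\le\frac1{3t}\qquad(\varphi\in\Fc). \]
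Hence $w+\kappa t^{-1/2}\le f_\chi(t)\le w+\kappa_{\sqrt t}\,t^{-1/2}+1/(3t)$, and Lemma~\ref{lem.kappa} completes the proof of Theorem~\ref{thm.f}. \qed

\section{Proof of Theorem~\ref{thm.second} and Proposition~\ref{prop.local}}\label{sec.second}

We scale by $1/r$, so that the points lie in a cube of volume $n/\lambda$. Put
\[ u:=\sqrt{\lambda\ln n},\qquad\beta:=\lambda^{1-1/d}(\ln\lambda)^{3/d}. \]
The hypothesis of Theorem~\ref{thm.second}(i) says that $\beta=o(u)$, and that of part (ii) gives $u\le\lambda^{1-1/d}$.

Except with probability $e^{-\Omega(n^{1/3})}$, the sample lies between Poisson processes of intensities $(1\pm n^{-1/3})\lambda$ on the cube. As $\lambda n^{-1/3}=o(1)$, in the next two subsections we may replace it by the restriction to the cube of a Poisson process $\mathcal P$ of intensity $\lambda$ on $\R^d$.

Suppose that the functions $\phi=\phi_n$ are uniformly bounded and that $\|\phi\|_2$ is bounded away from $0$ and $\infty$. Then the centred sum $Y=\sum_{x\in\mathcal P}\phi(x)-\lambda\int\phi$ has $\ln\E e^{sY}=(1+O(s))s^2\lambda\|\phi\|_2^2/2$ as $s\to0$. Since $t\to\infty$, the G\"artner--Ellis theorem gives, for fixed $a>0$,
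\begin{equation}\label{eq:mdp}
\Pee\big(Y\ge a\sqrt2\,\|\phi\|_2\,u\big)=n^{-a^2+o(1)}.
\end{equation}

\subsection{The lower bound from crowded spots}

Fix a perfect weight $\varphi$ with $\sqrt2\|\varphi\|_2$ close to $\kappa$. We fold it into a box. Let $Q_y$ be the open cube of side $\lambda-1$ centred at $y$, and let
\[ \phi_y:=1_{Q_y}\sum_{z\in\Z^d}\varphi(\cdot+\lambda z). \]
If $S\subseteq Q_y$ has mutual distances greater than $1$, then so does $S+\lambda\Z^d$. So $\phi_y$ is feasible. The average of $w-\int\phi_y$ over $y\in[-\lambda/2,\lambda/2]^d$ is $O(1/\lambda)$. Hence there is $y\in[-\lambda/4,\lambda/4]^d$ with $\int\phi_y\ge w-O(1/\lambda)$. As $\phi_y\ge\varphi$ on $B(0;\lambda/5)$, we also have $\|\phi_y\|_2\ge\|\varphi\|_2-o(1)$.

Our cube contains $n^{1-o(1)}$ disjoint translates of $Q_y$. The sums over $\mathcal P$ of the corresponding translates of $\phi_y$ are independent lower bounds for the chromatic number. By~\eqref{eq:mdp}, the inequality $\chi(G_n)\ge w\lambda+a\kappa u$ therefore holds whp if $a<1$, and holds with probability at least $n^{1-a^2-o(1)}$ if $a>1$.

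\subsection{The upper bound}

We shall prove the following. For all fixed $a>1$ and $\zeta>0$, with probability at least $1-n^{1-a^2+o(1)}$,
\begin{equation}\label{eq:upper}
\chi(G_n)\le w\lambda+(a\kappa+\zeta)u+C\beta .
\end{equation}
This gives the upper bounds in both parts of Theorem~\ref{thm.second}. Most points will be matched to a fine lattice and coloured periodically. The rest will be coloured by the following form of Lemma~\ref{lem.MM}(ii).

\begin{lemma}\label{lem.round}
Let $\eps=2^{-j_0}$ be small. There is $c_\eps$ such that, if $m\ge0$ is an integrable function and a finite set $V$ has at most $1+\int_Qm$ points in each dyadic cube $Q$ of side $\eps$, then
\[ \chi(V)\le(1+\eps)\sup_\phi\int\phi m+c_\eps . \]
Here $\phi$ ranges over the $(1+C\eps)$-feasible functions whose support has diameter at most $c_\eps$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem.MM}(ii), replace each translate $\varphi_i(\cdot-y)$ on each cube $Q$ by its supremum over $Q$. The resulting function $\phi$ is $(1+\eps+2\eps\sqrt d)$-feasible. It is at most $1$ and is nonzero on boundedly many cubes, so $\sum_{x\in V}\phi(x)\le\int\phi m+O_\eps(1)$.
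\end{proof}

Fix a large $M$, and then a small $\eps=2^{-j_0}$. Let $\lambda_0=\lambda-Mu\sim\lambda$. Let $\eta=2^{-J}$ be the least power of two with
\[ \lambda\eta\ge C_1(\sqrt\eps\,u+\beta), \]
where $C_1$ is a large constant depending only on $d$. Then $J\to\infty$, $J=O(\ln\lambda)$, $2^J=o(t)$ and $\lambda\eta^d\ge C_1^d(\ln\lambda)^3$. Enlarge our cube to a cube $W$ of integer side and volume at most $n$.

\medskip\noindent\textbf{Splitting the fluctuations.}
We use a dyadic decomposition, in the spirit of the matching theorem of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}. Let $m_j$ be the function that equals $|\mathcal P\cap Q|/\vol(Q)$ on each dyadic cube $Q$ of side $2^{-j}$. Each such cube carries $2^d-1$ Haar functions $H$, which take the values $\pm2^{jd/2}$ on it; we say that they have level $j$. Then
\[ m_J=m_{j_0}+\sqrt\lambda\sum_HZ_HH,\qquad Z_H:=\lambda^{-1/2}\sum_{x\in\mathcal P}H(x), \]
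where the sum is over levels $j_0\le j<J$. Call $H$ \emph{large} if
\[ |Z_H|>\theta_j:=2^{-j(d-1)/2}\sqrt{\ln n}+4\sqrt{jd}, \]
and put $m^*=\sqrt\lambda\sum_{H\text{ large}}|Z_HH|$.

The variable $Z_H$ is a normalised difference of two Poisson variables, and $\E e^{sZ_H}\le e^{s^2}$ for $|s|\le(\lambda2^{-jd})^{1/2}$. By the choice of $\eta$, this range includes $\theta_j$. With $s=\theta_j/8$ we get
\[ \E\big[e^{s|Z_H|}1_{H\text{ large}}\big]\le e^{-s\theta_j}\,\E e^{2s|Z_H|}\le2e^{-\theta_j^2/16}\le2\cdot2^{-jd}. \]
Consider the $2^{jd}$ Haar functions of one level and one shape within a unit cube. Their coefficients are independent, so $\Sigma=\sum|Z_H|1_{H\text{ large}}$ satisfies $\E e^{s\Sigma}\le e^2$. By Markov's inequality and a union bound, with probability $1-O(n^{-a^2})$ all these sums in $W$ are at most $C_a\ln n/\theta_j$. In that case each unit cube $Q$ of $W$ satisfies
\begin{equation}\label{eq:large}
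\int_Qm^*\le C_a\sqrt\lambda\sum_{j\ge j_0}2^{-jd/2}\frac{\ln n}{\theta_j}\le C_a\sqrt\eps\,u .
\end{equation}

Now let $A\subseteq W$ be a union of dyadic cubes of side $\eta$. Let $A^+$ be obtained by adding all such cubes that share a facet with a cube of $A$. Then $\vol(A^+\setminus A)\ge\eta\per(A)/(2d)$, where $\per$ denotes surface area. A Haar function $H$ of level $j$ has integral zero on all lines parallel to some axis. Only those lines that cross $\partial A$ inside the cube of $H$ contribute to $\int_AH$. So the sum of $|\int_AH|$ over level $j$ is at most $C2^{j(d/2-1)}\per(A)$. The functions that are not large therefore contribute to $\int_Am_J$ at most
\begin{align*}
C\sqrt\lambda\,\per(A)\sum_{j_0\le j<J}\theta_j2^{j(d/2-1)}
&\le C\per(A)\big(\sqrt\eps\,u+\sqrt\lambda\,J^{3/2}\eta^{1-d/2}\big)\\
&\le\lambda_0\vol(A^+\setminus A),
\end{align*}
provided that $C_1$ is large enough. Let $m:=((m_{j_0}-\lambda_0)_++m^*)1_W$. We have shown that
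\begin{equation}\label{eq:hall}
|\mathcal P\cap A|\le\lambda_0\vol(A^+)+\int_Am .
\end{equation}

\medskip\noindent\textbf{Matching and colouring.}
Let $s\Lambda$ be the scaled lattice with $\lambda_0$ points per unit volume, so that $s=(w\lambda_0)^{-1/d}=O(\eta)$. Give each of its points capacity $1$. Give each dyadic cube $Q$ of side $\eps$ capacity $\lceil\int_Qm\rceil$. We wish to assign every point of $\mathcal P\cap W$ either to a lattice point within distance $C\eta$, or to the cube $Q$ containing it, while respecting the capacities.

Given a subset of the points, let $A$ be the union of the dyadic cubes of side $\eta$ that meet it. At least $\lambda_0\vol(A^+)$ lattice points have Voronoi cells meeting $A^+$, and all of them are available to the subset. So Hall's condition follows from~\eqref{eq:hall}, and the assignment exists.

Choose the least integer $q$ with $qs>1+2C\eta$, and colour $s\Lambda$ by the cosets of $qs\Lambda$. This properly colours the points assigned to the lattice, using
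\[ q^d\le w\lambda_0+C\lambda\eta \]
colours. We colour the other points with new colours, by Lemma~\ref{lem.round}.

The support of each function $\phi$ in that lemma that meets $W$ lies in one of $O(n)$ windows $W'$, each made of boundedly many cubes of side $\eps$. Apply~\eqref{eq:mdp} to a finite net of the step functions on $W'$ of unit $L^2$ norm. It shows that, with probability at least $1-n^{1-a^2+o(1)}$, every window satisfies
\[ \|m_{j_0}-\lambda\|_{L^2(W')}\le a\sqrt2\,u . \]
Since $m\le Mu+|m_{j_0}-\lambda|+m^*1_W$, the bounds~\eqref{eq:amalg} and~\eqref{eq:large} then give
\[ \int\phi m\le\Big(M\int\phi+a\sqrt2\,\|\phi\|_2+C_a\sqrt\eps\Big)u . \]
Each $\phi$ is a feasible function dilated by the factor $1+C\eps$. So the first two terms in the bracket add up to at most $(1+C\eps)(Mw+a\kappa_{M/a})$. Adding the two sets of colours, we find that
\[ \chi(G_n)\le w\lambda+\big(a\kappa_{M/a}+C_a(M\eps+\sqrt\eps)\big)u+C\beta+c_\eps . \]
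By Lemma~\ref{lem.kappa} this gives~\eqref{eq:upper}, when $M$ is large and then $\eps$ is small. Part (i) of Theorem~\ref{thm.second} is now proved.

\subsection{The lower bound in part (ii)}

Fix a small $\zeta>0$ and a large $R$, and put $\eta=\lambda^{-1/d-\zeta}$. Take an optimal colouring of the $n$ scaled points, and compute $e_R(x)$ within the colour class of $x$. Summing~\eqref{eq:strong} over the translated colour classes gives, for every $y$,
\[ \chi(G_n)\ge\sum_x\varphi_*(x-y)\big(1+c_Re_R(x)\big). \]
Average over all $y$ within distance $r^{-1/2}$ of the cube, which has side $1/r$. Since $\varphi_*=O(|x|^{-2d})$ and $\lambda\sqrt r=o(1)$, we obtain
\begin{equation}\label{eq:bulk}
\chi(G_n)\ge w\lambda\Big(1+\frac{c_R}n\sum_xe_R(x)\Big)-o(1).
\end{equation}

Fix an $\eta$-net of the orthogonal group, of size $O(\eta^{-d^2})$. Let $N$ be the number of nonzero vectors of $\Lambda$ in $B(0;R-1)$. If $e_R(x)<\eta$, then for some $O$ in the net, each of the corresponding $N$ points of $x+O\Lambda$ is within $C_R\eta$ of a sample point. This condition does not involve the colouring. For a given vertex it has probability
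\[ O\big(\eta^{-d^2}(\lambda\eta^d)^N\big)=O\big(\lambda^{d+d^2\zeta-d\zeta N}\big), \]
which is $o(1)$ when $R$ is large. By Markov's inequality, whp at least half of the vertices have $e_R(x)\ge\eta$. Now~\eqref{eq:bulk} gives $\chi(G_n)\ge w\lambda+c\lambda^{1-1/d-\zeta}$. As $\zeta$ is arbitrary, this completes the proof of Theorem~\ref{thm.second}. \qed

\subsection{Proof of Proposition~\ref{prop.local}}

Let $w'$ be the supremum of $\int\varphi$ over the feasible functions supported in a closed ball of radius $R+1$. By the compactness remark in Section~\ref{sec.f} it is attained, so $w'<w$ by Theorem~\ref{thm.perfect}.

Fix a small $\eps=2^{-j_0}$. If $t\ge T(\eps)$, then by the Chernoff bound whp each dyadic cube of side $\eps$ contains at most $(1+\eps)\lambda\eps^d$ scaled points. Apply Lemma~\ref{lem.round} with $m=(1+\eps)\lambda1_{B(y;R+1)}$. It shows that the points in any ball $B(y;R)$ can be coloured with $(1+C\eps)w'\lambda+c_\eps$ colours. On the other hand each colour class of $G_n$ has at most $(1+o(1))r^{-d}/w$ points, so $\chi(G_n)\ge(w-o(1))\lambda$. Taking $\eps$ small gives the result. \qed

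\section{Concluding remarks}

Theorem~\ref{thm.conc} bounds the fluctuations of $\chi(G_n)$ but does not identify a limit law. Theorem~\ref{thm.second} shows that its scale is correct in the upper tail, but we have not proved a matching lower bound on the variance. In the range of Theorem~\ref{thm.second}(i), the tail exponent suggests that $\chi(G_n)$, suitably centred and divided by $\kappa\sqrt t/2$, converges to the Gumbel distribution. A proof would seem to need a way of joining optimal colourings of different regions with only $o(\sqrt t)$ extra colours.

Regularity of the density entered Theorem~\ref{thm.conc} when we compared the point process with a small translate. We do not know whether the fluctuations are bounded for every bounded density when $nr^d=O(\ln n)$.

It would be interesting to know which other norms have perfect weights, and in particular whether the Euclidean norm in $\R^3$ does. The value of $\kappa$ is unknown even in the plane. The questions in~\cite{MM} on the value of $t_0$, and on the differentiability of $f_\chi$ there, are not addressed by our methods.

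\end{document}
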